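\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Pres}{Pres}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Prod}{Prod}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\bt}{\mathbf t}
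\newcommand{\Ht}{\mathcal H_{\mathbf t}}
\newcommand{\Der}{\mathbf D}

\begin{document}

\title{Direct proofs for cosilting torsion pairs and their hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Torsion pair, cosilting, heart, locally finitely presented, locally coherent.}

\begin{abstract}
Parra, Saor\'in and Virili proved that the torsion pairs of finite type, the quasi-cotilting torsion pairs and the cosilting torsion pairs in a Grothendieck category are the same. Under additional hypotheses, they also determined when the associated Happel--Reiten--Smal\o\ heart is locally finitely presented and when it is locally coherent. We give short proofs of these three theorems, using only standard category theory and homological algebra. We also show that, in any locally finitely presented Grothendieck category, a torsion class generated by finitely presented objects consists of the direct limits of its finitely presented objects. This removes a hypothesis from the second theorem and answers a question of those authors.
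\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A torsion pair $\bt=(\T,\F)$ in a Grothendieck category $\G$ gives rise, by a construction of Happel, Reiten and Smal\o\ \cite{HRS}, to a $t$-structure in $\Der(\G)$. Its heart $\Ht$ is a Grothendieck category exactly when $\bt$ is of finite type, that is, when $\F$ is closed under direct limits \cite{PS1,PS2}. Parra, Saor\'in and Virili \cite{PSV} described these torsion pairs and studied the finiteness properties of their hearts. We reprove their three principal theorems. The first is \cite[Theorem~A]{PSV}.

\begin{thmA}
For a torsion pair $\bt=(\T,\F)$ in a Grothendieck category $\G$, these conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\F$ is closed under direct limits;
\item $\F=\Cogen(Q)$ for a quasi-cotilting object $Q$;
\item $\F=\Cogen(Q)$ for a cosilting object $Q$.
\end{enumerate}
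Every object $Q$ as in {\rm(2)} or {\rm(3)} is pure-injective.
\end{thmA}

The original proof rests on three substantial results. The implication (1)$\Rightarrow$(2) uses the Grothendieck property of $\Ht$. The implication (2)$\Rightarrow$(1) uses the pure-injectivity of cotilting objects, which \v{C}oupek and \v{S}\v{t}ov\'i\v{c}ek \cite{CS} obtain by passing to modules through the Gabriel--Popescu theorem. The implication (1)$\Rightarrow$(3) uses Brown representability for $\Der(\G)$ and the work of Saor\'in and \v{S}\v{t}ov\'i\v{c}ek \cite{SS}. Our proof uses none of these, and it involves neither the heart nor any theory of purity.

We obtain (2)$\Rightarrow$(1) from one short exact sequence and a cardinality count. The counting method is due to Hunter \cite{Hu}. It was applied to cotilting modules by Bazzoni \cite{Ba} and \v{S}\v{t}ov\'i\v{c}ek \cite{Sto}, and our sequence is modelled on the tree modules used, for instance, in \cite[Section~3]{Sa}. The simplification is to define the middle term as the image of a map into a product. It is then visibly torsionfree, and the construction works in $\G$ itself for chains of any length.

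For (1)$\Rightarrow$(3) we write down the cosilting complex from a precover $f\colon C\to J$ of an injective cogenerator. The idea of using $C\oplus\Ker f$ is known: see \cite{BZ,ZW} for modules, and \cite[Proposition~4.5]{ALSV} for cosilting hearts in compactly generated triangulated categories. We construct $f$ by a single small object argument, in the spirit of \cite{ET}, so no existence theorem for covers is needed.

The second theorem concerns local finite presentability.

\begin{thmB}
Let $\bt=(\T,\F)$ be a torsion pair in a locally finitely presented Grothendieck category $\G$, and consider the conditions:
\begin{enumerate}[\rm (1)]
\item $\Ht$ is a locally finitely presented Grothendieck category;
\item $\T=\varinjlim(\T\cap\fp(\G))$;
\item $\T=\Gen(\cS)$ (or $\T=\Pres(\cS)$) for some set $\cS\subseteq\fp(\G)$;
\item $\F=\cS^\perp$ for some set $\cS\subseteq\fp(\G)$.
\end{enumerate}
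Then {\rm(1)$\Rightarrow$(2)$\Leftrightarrow$(3)$\Leftrightarrow$(4)}. All four are equivalent under either of these hypotheses:
\begin{enumerate}
\item[$(\dag)$] for $T\in\T\cap\fp(\G)$, the functors $\Ext^1(T,-)$ and $\Ext^2(T,-)$ preserve direct limits of objects of $\F$;
\item[$(\bullet)$] $\G$ is generated by a set of finitely presented objects that are compact in $\Der(\G)$.
\end{enumerate}
\end{thmB}

This contains \cite[Theorem~B and Theorem~6.1]{PSV}, where the full equivalence under $(\dag)$ also requires $\T\cap\fp(\G)\subseteq\fp_2(\G)$. The case $(\bullet)$ is deduced there from the theorem of \cite{SS} that compactly generated $t$-structures have locally finitely presented hearts, and \cite[Question~6.2]{PSV} asks for a direct proof of (4)$\Rightarrow$(2) for modules. We prove that implication with a pushout, assuming neither $(\dag)$ nor $(\bullet)$; for locally coherent $\G$, compare \cite[Lemma~4.4]{CB}. We then exhibit finitely presented generators of $\Ht$. Under $(\dag)$ they are those of \cite{PSV}. Under $(\bullet)$ they come from two-term complexes of generators; see \cite{BP} for the related question of compact generation.

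The same two-term complexes shorten the proof of \cite[Theorem~D]{PSV}, whose expanded form is Theorem~\ref{thm.coh} below.

\begin{thmC}
Let $\G$ be a locally finitely presented Grothendieck category and $\bt$ a torsion pair of finite type such that $\F$ generates $\G$. Then $\Ht$ is locally coherent exactly when $\bt$ restricts to $\fp(\G)$ and $\F\cap\fp(\G)\subseteq\fp_\infty(\G)$. In that case, $\G$ is locally coherent exactly when $(\F[1],\T)$ restricts to $\fp(\Ht)$.
\end{thmC}

Section~\ref{s.prel} collects the general facts that we take for granted. Section~\ref{s.A} proves Theorem~A. Section~\ref{s.heart} computes direct limits in $\Ht$ and gives a test for finite presentability. Sections~\ref{s.B} and~\ref{s.C} prove Theorems~B and~C. No result of \cite{PSV}, \cite{PS1} or \cite{PS2} is assumed.

\section*{Notation}

Throughout, $\G$ is a Grothendieck category, and $\Ext$ is computed in $\G$ unless we say otherwise.
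\begin{itemize}
\item $X^{(I)}$ and $X^I$ are the coproduct and the product of copies of $X$ indexed by $I$.
\item $\Prod(Q)$ and $\Cogen(Q)$ consist of the summands and the subobjects, respectively, of the objects $Q^I$.
\item $\mathrm{sum}(\cS)$ consists of the finite coproducts of objects of $\cS$, and $\varinjlim\cS$ of their direct limits.
\item $\Gen(\cS)$ consists of the quotients of coproducts of objects of $\cS$, and $\Pres(\cS)$ of the cokernels of maps between such coproducts. We say that $\cS$ {\bf generates} $\G$ if $\Gen(\cS)=\G$.
\item $\cS^\perp$ and ${}^\perp\cS$ are the right and left $\Hom$-orthogonal classes of $\cS$.
\item $\fp_n(\G)$, for $1\le n\le\infty$, consists of the $X$ such that $\Ext^k(X,-)$ preserves direct limits for $0\le k<n$. The finitely presented objects form $\fp(\G)=\fp_1(\G)$.
\end{itemize}

\section{Preliminaries on Grothendieck categories and hearts}\label{s.prel}

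In this section we fix terminology and recall standard facts.

\subsection{Two general tools}

\begin{lem}[Iwamura; see {\cite[Lemma~1.6]{AR}}]\label{lem.iwa}
An infinite directed set is the union of a well-ordered chain of directed subsets of smaller cardinality. Hence a family of subobjects of an object that is closed under unions of non-empty well-ordered chains is closed under directed unions.
\end{lem}

A morphism $f\colon C\to J$ has the {\bf lifting property} for $a\colon X\to Y$ if, whenever $fu=va$, there is $w\colon Y\to C$ with $wa=u$ and $fw=v$.

\begin{lem}[Small object argument; see {\cite[Propositions~1.3 and~3.10]{Be}}]\label{lem.soa}
Let $\cI$ be a set of morphisms of $\G$. Every morphism factors as a transfinite composition of pushouts of members of $\cI$, followed by a morphism with the lifting property for all members of $\cI$.
\end{lem}

\subsection{Finiteness conditions}

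We refer to \cite[Chapter~V]{St} and \cite[Section~1]{He}. Suppose that $\G$ is {\bf locally finitely presented}, that is, generated by a set of finitely presented objects. Then $\fp(\G)$ is skeletally small and $\G=\varinjlim\fp(\G)$. If $Y\in\fp(\G)$, then $Y/X$ is finitely presented if and only if $X$ is finitely generated.

Let $\cP\subseteq\fp(\G)$ generate $\G$ and be closed under finite coproducts. Covering a pullback by objects of $\cP$ gives:
\begin{enumerate}
\item[$(*)$] if $V$ is finitely generated, $V\to W$ is a morphism and $W'\to W$ is an epimorphism, then there is an epimorphism $P\to V$, with $P\in\cP$, such that $P\to W$ lifts to $W'$.
\end{enumerate}

A finitely presented object is {\bf coherent} if its finitely generated subobjects are finitely presented. The category is {\bf locally coherent} if all finitely presented objects are coherent; equivalently, if $\fp(\G)$ is closed under kernels; equivalently, if the coherent objects generate $\G$.

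\subsection{Torsion pairs and their hearts}

From now on $\bt=(\T,\F)$ is a torsion pair in $\G$, with torsion radical $t$. The class $\F$ is closed under subobjects, extensions and products. It is also closed under coproducts, since these embed in products. We call $X\subseteq Y$ {\bf saturated} if $Y/X\in\F$. If $\bt$ is of finite type, a direct limit of torsion sequences is a torsion sequence, so $t$ preserves direct limits. The pair {\bf restricts to} $\fp(\G)$ if $t$ preserves finitely presented objects.

We identify $\G$ with the complexes concentrated in degree $0$. The $t$-structure of \cite{HRS} is given by
\[
\U_\bt=\{X\in\Der^{\le0}(\G):H^0X\in\T\},\qquad
\W_\bt=\{X\in\Der^{\ge-1}(\G):H^{-1}X\in\F\}.
\]
By \cite{BBD,HRS}, its heart $\Ht=\U_\bt\cap\W_\bt$ is Abelian, the short exact sequences of $\Ht$ are the triangles with vertices in $\Ht$, and $\Ext^1_{\Ht}(M,N)=\Hom(M,N[1])$. The pair $(\F[1],\T)$ is a torsion pair in $\Ht$, with functorial torsion sequences
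\begin{equation}\label{eq.tors}
0\longrightarrow (H^{-1}M)[1]\longrightarrow M\longrightarrow H^0M\longrightarrow0.
\end{equation}
The heart is closed under coproducts in $\Der(\G)$, so it has exact coproducts. Each $K\in\U_\bt$ has a truncation $K\to\overline K\in\Ht$, which induces an isomorphism on $H^0$. For $M\in\Ht$, $K\in\U_\bt$ and $X\in\G$ we have natural isomorphisms
\begin{equation}\label{eq.adj}
\begin{gathered}
\Hom(\overline K,M)\cong\Hom(K,M),\qquad \Hom(K,X)\cong\Hom(H^0K,X),\\
\Hom(X[1],M)\cong\Hom(X,H^{-1}M).
\end{gathered}
\end{equation}

\section{Finite type, quasi-cotilting and cosilting torsion pairs}\label{s.A}

In this section we prove Theorem~A. The definitions are those of \cite{PSV}.

\begin{defi}
An object $Q$ of $\G$ is
\begin{itemize}
\item {\bf quasi-cotilting} if $\Cogen(Q)$ consists precisely of those quotients $X$ of objects of $\Cogen(Q)$ that satisfy $\Ext^1(X,Q)=0$;
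\item {\bf pure-injective} if each summation map $Q^{(I)}\to Q$ extends to $Q^I$;
\item {\bf cosilting} if $Q\cong H^{-1}E$ for a two-term complex of injectives $E=(E^{-1}\to E^0)$ such that $({}^{\perp_{<0}}E,{}^{\perp_{>0}}E)$ is a $t$-structure and $E\in{}^{\perp_{>0}}E$. We then call $E$ a {\bf cosilting complex}.
\end{itemize}
Here ${}^{\perp_{<0}}E$ (resp.\ ${}^{\perp_{>0}}E$) consists of the $X\in\Der(\G)$ with $\Hom(X,E[j])=0$ for all $j<0$ (resp.\ $j>0$).
\end{defi}

\subsection{Unions of saturated subobjects}

\begin{prop}\label{prop.count}
Suppose that $\Ext^1(-,Q)$ vanishes on $\F$. Let $(K_\alpha)_{\alpha<\kappa}$ be a non-empty increasing chain of saturated subobjects of an object $X$, with union $K$. Then $\Ext^1(X/K,Q)=0$.
\end{prop}

\begin{proof}
We may assume that $\kappa$ is a limit ordinal. Choose an increasing chain of infinite sets $(\Lambda_\alpha)_{\alpha<\kappa}$ with
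\[
|\Lambda_0|\ge|\kappa|,\qquad |\Lambda_0|\ge|\Hom(K_\alpha,Q)|,\qquad|\Lambda_{\alpha+1}|\ge2^{|\Lambda_\alpha|}\qquad(\alpha<\kappa).
\]
Let $\Lambda$ be their union and $\lambda=|\Lambda|$. Let $B$ and $B_\alpha\subseteq B$ be the power sets of $\Lambda$ and $\Lambda_\alpha$, so that $|B|=2^\lambda$ and $|B_\alpha|\le\lambda$. Let
\[
\varphi_\alpha\colon X^{(B)}\longrightarrow(X/K_\alpha)^{(B_\alpha)}
\]
project the summand indexed by $b$ onto the summand indexed by $b\cap\Lambda_\alpha$. Put $N=\bigcap_\alpha\Ker\varphi_\alpha$ and $Y=X^{(B)}/N$. Then $Y$ embeds in $\prod_\alpha(X/K_\alpha)^{(B_\alpha)}$, so $Y\in\F$.

If $B'\subseteq B$ is finite, then $b\mapsto b\cap\Lambda_\alpha$ is injective on $B'$ for some $\alpha$, and so $N\cap X^{(B')}\subseteq K_\alpha^{(B')}$. By exactness of direct limits, $N\subseteq K^{(B)}$. Setting $A=K^{(B)}/N$, we get an exact sequence
\[
0\longrightarrow A\longrightarrow Y\longrightarrow(X/K)^{(B)}\longrightarrow0.
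\]

Fix $\beta<\kappa$ and $b\in B$, and consider the two inclusions $K_\beta\to X^{(B)}$ indexed by $b$ and by $b\cap\Lambda_\beta$. They have the same composite with every $\varphi_\alpha$: for $\alpha\le\beta$ the two indices have the same intersection with $\Lambda_\alpha$, and for $\alpha>\beta$ both composites vanish. Hence they induce the same map to $Y$. Therefore $A$ is a quotient of $\coprod_{\beta<\kappa}K_\beta^{(B_\beta)}$, and $|\Hom(A,Q)|\le\lambda^\lambda=2^\lambda$.

Since $\Ext^1(Y,Q)=0$, the group $\Hom(A,Q)$ maps onto $\Ext^1(X/K,Q)^B$. If $\Ext^1(X/K,Q)$ were non-zero, this product would have at least $2^{2^\lambda}$ elements.
\end{proof}

\subsection{An Ext-injective precover}

\begin{lem}\label{lem.set}
If $\bt$ is of finite type, there is a set $\cS$ of objects such that every non-zero $F\in\F$ has a non-zero saturated subobject isomorphic to a member of $\cS$.
\end{lem}

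\begin{proof}
Fix a generator $G$. As in \cite[Lemma~4.6]{PS1}, let $S$ be the coproduct of the objects $t(G^n/R)$, for $n\ge1$ and $R\subseteq G^n$. Each object is a directed union of subobjects of the form $G^n/R$, and $t$ preserves direct limits. Hence $\T=\Gen(S)$.

Given $0\ne F\in\F$, choose a non-zero subobject $A\subseteq F$ that is a quotient of $G$. Define $Z\subseteq F$ by $Z/A=t(F/A)$; it is saturated. Since $\Hom(S,F)=0$, the group $\Hom(S,F/A)$ embeds in $\Ext^1(S,A)$. Thus $Z/A$ is a quotient of $S^{(\Ext^1(S,A))}$. Up to isomorphism, there is only a set of possibilities for $A$, hence for $Z/A$, and hence for $Z$.
\end{proof}

\begin{prop}\label{prop.cover}
Let $\bt$ be of finite type and let $J$ be injective. There is a morphism $f\colon C\to J$, with $C\in\F$, such that $\Ext^1(F,C)=0$ and $\Hom(F,f)$ is surjective for all $F\in\F$.
\end{prop}

\begin{proof}
Take $G$ and $\cS$ as above. Let $\cI$ be the set of inclusions $A\subseteq B$ with $A$ saturated and $B$ a quotient of $G^{(\Hom(G,Z))}$ for some $Z\in\cS$. Lemma~\ref{lem.soa} factors $0\to J$ through a morphism $f\colon C\to J$ with the lifting property for $\cI$. We have $C\in\F$, because $\F$ is closed under extensions and direct limits.

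We claim that $f$ has the lifting property for every saturated inclusion $X\subseteq Y$. Let $u\colon X\to C$ and $v\colon Y\to J$ satisfy $fu=v|_X$. Unions of chains of saturated subobjects are saturated. So Zorn's lemma gives a maximal extension $u'\colon X'\to C$ of $u$ such that $X'\subseteq Y$ is saturated and $fu'=v|_{X'}$.

Suppose $X'\ne Y$. Lemma~\ref{lem.set} gives a saturated subobject $X''\supsetneq X'$ of $Y$ with $X''/X'\cong Z\in\cS$. Choose one lift $G\to X''$ of each map $G\to Z$ that has a lift, and let $B$ be the sum of their images. Since $G$ generates $X''$, we have $B+X'=X''$. Thus $X'\subseteq X''$ is a pushout of the member $B\cap X'\subseteq B$ of $\cI$. So $u'$ extends to a lift of $v|_{X''}$, contrary to maximality. This proves the claim.

Taking $X=0$ shows that $\Hom(F,f)$ is surjective for $F\in\F$. Given an exact sequence $0\to C\to Y\to F\to0$, extend $f$ to $v\colon Y\to J$ and apply the claim with $u=\mathrm{id}_C$. The sequence splits.
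\end{proof}

\subsection{Two-term complexes of injectives}

Let $E$ be a complex of injectives $\sigma\colon E^{-1}\to E^0$, and put $Q=\Ker\sigma$. For $X\in\G$, let $c(X)$ be the cokernel of $\Hom(X,\sigma)$, and put $\F_\sigma=\{X\in\G:c(X)=0\}$. For an exact sequence $0\to X'\to X\to X''\to0$, the Snake Lemma gives an exact sequence
\begin{equation}\label{eq.snake}
\Hom(X,Q)\to\Hom(X',Q)\to c(X'')\to c(X)\to c(X')\to0.
\end{equation}
So $\F_\sigma$ is closed under subobjects. Taking $X'=Q$ shows that $\Ext^1(-,Q)$ vanishes on $\F_\sigma$. The next computation is known; compare \cite{HKM} and \cite[Section~4]{PSV}.

\begin{lem}\label{lem.two}
The complex $E$ is cosilting if and only if $({}^\perp Q,\F_\sigma)$ is a torsion pair. In that case $\F_\sigma=\Cogen(Q)$ and $Q$ is quasi-cotilting.
\end{lem}

\begin{proof}
For $X\in\Der(\G)$ we have $\Hom(X,E^i[j])\cong\Hom(H^{-j}X,E^i)$. This gives exact sequences
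\[
0\to c(H^{-j}X)\to\Hom(X,E[j])\to\Hom(H^{-j-1}X,Q)\to0.
\]
Consequently,
\begin{align*}
\U:={}^{\perp_{<0}}E&=\{X:H^nX\in\F_\sigma\text{ for }n\ge1,\ H^nX\in{}^\perp Q\text{ for }n\ge0\},\\
\W:={}^{\perp_{>0}}E&=\{X:H^nX\in\F_\sigma\text{ for }n\le-1,\ H^nX\in{}^\perp Q\text{ for }n\le-2\}.
\end{align*}
If $({}^\perp Q,\F_\sigma)$ is a torsion pair, then $(\U,\W)$ is its associated $t$-structure. Moreover $E\in\W$, since $Q\in({}^\perp Q)^\perp=\F_\sigma$.

Conversely, let $(\U,\W)$ be a $t$-structure. Then ${}^\perp Q\cap\F_\sigma\subseteq\U\cap\W[-1]=0$, so $\U=\{X\in\Der^{\le0}(\G):H^0X\in{}^\perp Q\}$. Hence
\[
\F_\sigma=\G\cap\W[-1]=\G\cap\U^\perp=({}^\perp Q)^\perp,
\]
and $({}^\perp Q,\F_\sigma)$ is a torsion pair.

In this situation $\Cogen(Q)\subseteq\F_\sigma$. Let $X\in\F_\sigma$ and let $X'$ be the kernel of $X\to Q^{\Hom(X,Q)}$. Since $X/X'\in\F_\sigma$, every map $X'\to Q$ extends to $X$, and is therefore zero. So $X'\in{}^\perp Q\cap\F_\sigma=0$, which proves $\F_\sigma=\Cogen(Q)$. Finally, \eqref{eq.snake} shows that a quotient $X''$ of an object of $\F_\sigma$ lies in $\F_\sigma$ whenever $\Ext^1(X'',Q)=0$.
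\end{proof}

\subsection{Proof of Theorem A}

The implication (3)$\Rightarrow$(2) is part of Lemma~\ref{lem.two}.

\smallskip\noindent
(2)$\Rightarrow$(1). Let $X\in\F$. By Proposition~\ref{prop.count} and the definition of a quasi-cotilting object, the saturated subobjects of $X$ are closed under unions of non-empty well-ordered chains. By Lemma~\ref{lem.iwa}, they are closed under directed unions. Given a direct system $(F_i)$ in $\F$, take $X=\coprod F_i$. The kernel of $X\to\varinjlim F_i$ is the directed union of the subobjects $\Ker(\coprod_{i\le j}F_i\to F_j)$. These are direct summands of $X$, hence saturated. So $\varinjlim F_i\in\F$.

\smallskip\noindent
(1)$\Rightarrow$(3). Let $J$ be an injective cogenerator and take $f\colon C\to J$ from Proposition~\ref{prop.cover}. Embed $C$ in an injective $I^0$, let $I^1$ be an injective envelope of $I^0/C$, and let $d\colon I^0\to I^1$ be the resulting map. Extend $f$ to $g\colon I^0\to J$, and put
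\[
d'=(d,g)\colon I^0\longrightarrow I^1\oplus J,\qquad\sigma=d\oplus d'.
\]
Then $Q:=\Ker\sigma=C\oplus\Ker f$ lies in $\F$, so $\T\subseteq{}^\perp Q$.

We show that $\F\subseteq\F_\sigma$. For $d$ this is a familiar argument on minimal copresentations (cf.\ \cite{AS,ZW}). Let $F\in\F$ and $h\colon F\to I^1$, and put $F'=h^{-1}(\Img d)\in\F$. Since $\Ext^1(F',C)=0$, the map $h|_{F'}$ lifts to $I^0$. Extend the lift to $k\colon F\to I^0$. Then $h-dk$ vanishes on $F'=(h-dk)^{-1}(\Img d)$, so its image meets the essential subobject $\Img d$ trivially. Thus $h=dk$. If also $e\colon F\to J$ is given, write $e-gk=fl$ with $l\colon F\to C\subseteq I^0$. Then $(h,e)=d'(k+l)$. Hence $F\in\F_\sigma$.

Next let $X\in{}^\perp Q\cap\F_\sigma$ and $e\colon X\to J$. Write $(0,e)=d'k$. Then $k$ takes values in $C$, so $k=0$ and $e=0$. As $J$ is a cogenerator, $X=0$.

If $X\in\F_\sigma$, then $tX\in{}^\perp Q\cap\F_\sigma=0$. If $X\in{}^\perp Q$, then $X/tX\in{}^\perp Q\cap\F_\sigma=0$. Thus $({}^\perp Q,\F_\sigma)=\bt$, and Lemma~\ref{lem.two} gives (3).

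\smallskip
Finally, let $Q$ be as in (2) or (3), so that $\Ext^1(-,Q)$ vanishes on $\F$. The object $Q^I/Q^{(I)}$ is the direct limit of the objects $Q^{I\setminus I'}$ with $I'$ finite, so it lies in $\F$ by (1). Hence the summation map extends to $Q^I$.\qed

\section{Direct limits and finitely presented objects in the heart}\label{s.heart}

In this section we use the bar complex twice: to compute direct limits in $\Ht$, and to show that compact objects of $\Der(\G)$ commute with direct limits in $\G$.

\subsection{The bar complex}

For a direct system $X=(X_i)_{i\in I}$ in a cocomplete Abelian category, put
\[
B_n(X)=\coprod_{i_0\le\dots\le i_n}X_{i_0}\qquad(n\ge0).
\]
The differential is the alternating sum of the maps that delete one index, where deleting $i_0$ applies $X_{i_0}\to X_{i_1}$. Then $H_0B(X)=\varinjlim X_i$. If $I$ has a greatest element $j$, appending $j$ gives, up to sign, a contraction of the augmented complex. In general, $B(X)$ is the direct limit over $j$ of the bar complexes of $(X_i)_{i\le j}$. So $B(X)$ is a resolution of $\varinjlim X_i$ whenever direct limits are exact.

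The next statement is due to Parra and Saor\'in \cite{PS1,PS2}.

\begin{prop}\label{prop.ab5}
Direct limits in $\Ht$ are exact if and only if $\bt$ is of finite type. In that case the functors $H^{-1},H^0\colon\Ht\to\G$ preserve direct limits. In particular, direct limits of objects of $\T$, or of $\F[1]$, are computed in $\G$.
\end{prop}

\begin{proof}
Let $\bt$ be of finite type and let $M=(M_i)$ be a direct system in $\Ht$. Put $F_i=H^{-1}M_i$ and $T_i=H^0M_i$. In $\G$, the resolution $B(F)\to\varinjlim F_i$ is spliced from short exact sequences with terms in $\F$, and $B(T)\to\varinjlim T_i$ from short exact sequences with terms in $\T$. Hence, in $\Ht$, the complexes $B(F[1])$ and $B(T)$ are resolutions of $(\varinjlim F_i)[1]$ and $\varinjlim T_i$. By \eqref{eq.tors} there is an exact sequence of complexes $0\to B(F[1])\to B(M)\to B(T)\to0$. Its homology sequence gives $H_1B(M)=0$ and an exact sequence
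\[
0\longrightarrow(\varinjlim F_i)[1]\longrightarrow\varinjlim M_i\longrightarrow\varinjlim T_i\longrightarrow0.
\]
So $H^{-1}$ and $H^0$ preserve direct limits. Since $B$ is exact and $H_1B=0$, the functor $\varinjlim=H_0B$ is exact.

Conversely, suppose that direct limits in $\Ht$ are exact, and let $F=(F_i)$ be a direct system in $\F$. The class $\F[1]$ is closed under quotients in $\Ht$. So $B(F[1])$ resolves an object $L[1]$ with $L\in\F$, and this resolution is spliced from short exact sequences with terms in $\F[1]$. Thus $B(F)$ resolves $L$ in $\G$, and $\varinjlim F_i\cong L\in\F$.
\end{proof}

\subsection{A test for finite presentability}

In this subsection $\bt$ is of finite type. Following \cite{PSV}, let $\F_0$ be the class of those $F\in\F$ for which $\Hom(F,-)$ preserves direct limits of objects of $\F$. It contains $X/tX$ for every $X\in\fp(\G)$.

Suppose for a moment that $\G$ is locally finitely presented. Writing $F\in\F$ as $\varinjlim X_i$ with $X_i\in\fp(\G)$ gives $F=\varinjlim X_i/tX_i$. Hence $\F=\varinjlim\F_0$, and $\F_0$ consists of the summands of the objects $X/tX$ with $X\in\fp(\G)$.

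\begin{lem}\label{lem.stalk}
If $M\in\fp(\Ht)$, then $H^0M\in\fp(\G)$. For $F\in\F$, we have $F[1]\in\fp(\Ht)$ if and only if $F\in\F_0$.
\end{lem}

\begin{proof}
By \eqref{eq.adj}, $\Hom(H^0M,-)\cong\Hom(M,t(-))$ on $\G$ and $\Hom(F[1],-)\cong\Hom(F,H^{-1}(-))$ on $\Ht$. Now use Proposition~\ref{prop.ab5} and the fact that $t$ preserves direct limits.
\end{proof}

\begin{defi}
An object $K\in\Der(\G)$ is {\bf $\F$-small} if, for every direct system $(F_i)$ in $\F$, the canonical map
\[
\delta^k_K\colon\varinjlim\Hom(K,F_i[k])\longrightarrow\Hom(K,(\varinjlim F_i)[k])
\]
is bijective for $k\le1$ and injective for $k=2$.
\end{defi}

Part (4) below is the sufficiency part of \cite[Corollary~5.1]{PSV}, extended from objects of $\Ht$ to objects of $\U_\bt$. This allows us to check the condition before truncating.

\begin{lem}\label{lem.small}
\begin{enumerate}[\rm (1)]
\item If $K'\to K\to K''\to K'[1]$ is a triangle and $K'$, $K''$ are $\F$-small, then so is $K$.
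\item If $X\in\fp(\G)$ or $X\in\F_0$, then $X[1]$ is $\F$-small.
\item Compact objects of $\Der(\G)$ are $\F$-small.
\item If $K\in\U_\bt$ is $\F$-small and $H^0K\in\fp(\G)$, then $\overline K\in\fp(\Ht)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Apply the Five Lemma for $k\le1$, and its injectivity half for $k=2$.

\smallskip\noindent
(2). We only need to see that $\delta^1_X$ is injective. Take an extension $0\to F_i\to Z_i\to X\to0$ and its pushouts $Z_j$ along the maps $F_i\to F_j$. If $X\in\F_0$, then all $Z_j$ lie in $\F$. In either case a section $X\to\varinjlim Z_j$ factors through some $Z_j$. So an extension that splits in the limit splits at some stage.

\smallskip\noindent
(3). Let $K$ be compact. Regard $B=B(F)$ as a cochain complex in degrees $\le0$; it is quasi-isomorphic to $\varinjlim F_i$. Let $B_{\le n}$ be the subcomplex formed by $B_0,\dots,B_n$. Compactness and the telescope sequence $0\to\coprod B_{\le n}\to\coprod B_{\le n}\to B\to0$ give
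\[
\Hom(K,B[k])=\varinjlim\nolimits_n\Hom(K,B_{\le n}[k]).
\]
The triangles $B_{\le n-1}\to B_{\le n}\to B_n[n]\to$ define a bounded below exact couple. So there is a convergent spectral sequence (see \cite[Section~5.9]{We})
\[
E_1^{-n,q}=\Hom(K,B_n[q])\Longrightarrow\Hom(K,B[q-n]).
\]
By compactness, row $q$ is the bar complex of the direct system of Abelian groups $\Hom(K,F_i[q])$. Thus $E_2$ is concentrated in the column $n=0$, and the edge maps, which are the maps $\delta_K^q$, are all bijective.

\smallskip\noindent
(4). By \eqref{eq.tors} and \eqref{eq.adj}, there is an exact sequence, natural in $M\in\Ht$,
\begin{multline*}
0\to\Hom(K,(H^{-1}M)[1])\to\Hom(\overline K,M)\\
\to\Hom(H^0K,H^0M)\to\Hom(K,(H^{-1}M)[2]).
\end{multline*}
Evaluate it on a direct system and on its limit. By Proposition~\ref{prop.ab5}, the comparison maps are bijective for the first and third terms and injective for the fourth. Hence the comparison map for the second term is bijective.
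\end{proof}

\section{Local finite presentability of the heart}\label{s.B}

In this section $\G$ is locally finitely presented, and we write $\T_{\fp}=\T\cap\fp(\G)$. Both (4)$\Rightarrow$(2) in Theorem~B and the case $(\bullet)$ come from the following way of lifting a map to a presentation.

\begin{lem}\label{lem.lift}
Let $\cP\subseteq\fp(\G)$ generate $\G$ and be closed under finite coproducts. Let $Y=(Y^{-1}\to Y^0)$ be a two-term complex and $s\colon S\to H^0Y$ a morphism with $S\in\fp(\G)$. Then $s$ is induced by a chain map $P\to Y$, where $P=(P^{-1}\to P^0)$ has terms in $\cP$ and $H^0P=S$.
\end{lem}

\begin{proof}
By $(*)$, there is an epimorphism $P^0\to S$ whose composite with $s$ lifts to $Y^0$. Its kernel $V$ is finitely generated and maps to the image of $Y^{-1}\to Y^0$. A second application of $(*)$ gives an epimorphism $P^{-1}\to V$ and the required map $P^{-1}\to Y^{-1}$.
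\end{proof}

\begin{prop}\label{prop.gen}
If $\F=\cS^\perp$ with $\cS\subseteq\fp(\G)$, then $\T=\varinjlim\T_{\fp}$.
\end{prop}

\begin{proof}
Clearly $\varinjlim\T_{\fp}\subseteq\T$. Let $X\in\T$, and let $A\subseteq X$ be the sum of the images of all maps from objects of $\T_{\fp}$. It is the image of a map $\coprod T_\lambda\to X$ with $T_\lambda\in\T_{\fp}$.

Let $s\colon S\to X/A$ be a morphism with $S\in\cS$. By Lemma~\ref{lem.lift}, it is induced by a chain map from a presentation $P^{-1}\to P^0$ of $S$ in $\fp(\G)$ to the complex $\coprod T_\lambda\to X$. The map $P^{-1}\to\coprod T_\lambda$ factors through a finite subcoproduct $T'$. The pushout $S'$ of $T'\leftarrow P^{-1}\to P^0$ is finitely presented. There is an exact sequence $T'\to S'\to S\to0$, so $S'\in\T_{\fp}$. Hence the induced map $S'\to X$ takes values in $A$. Its composite with $X\to X/A$ is the epimorphism $S'\to S$ followed by $s$, so $s=0$. Thus $X/A\in\T\cap\cS^\perp=0$.

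We conclude with Lazard's argument \cite{La}. Write $X=(\coprod T_\lambda)/R$. Then $X$ is the direct limit of the objects $T'/R'\in\T_{\fp}$, where $T'$ is a finite subcoproduct and $R'$ is a finitely generated subobject of $R\cap T'$.
\end{proof}

Note that $\T=\varinjlim\T_{\fp}$ implies $\F=\T_{\fp}^\perp$, so that $\bt$ is of finite type.

\begin{prop}\label{prop.lfp}
Assume $\T=\varinjlim\T_{\fp}$, and consider either of the following situations.
\begin{enumerate}[\rm (a)]
\item A class $\cP\subseteq\fp(\G)$ of $\F$-small objects generates $\G$ and is closed under finite coproducts, and $\K$ is the class of complexes $P^{-1}\to P^0$ with terms in $\cP$ and cokernel in $\T$.
\item Condition $(\dag)$ holds, and $\K=\{K\in\Ht:H^{-1}K\in\F_0,\ H^0K\in\T_{\fp}\}$.
\end{enumerate}
Then $\Ht$ is a Grothendieck category, and the objects $\overline K$, for $K\in\K$, form a skeletally small class of finitely presented generators.
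\end{prop}

\begin{proof}
The class $\K$ is skeletally small. Each $K\in\K$ is an extension of two $\F$-small objects: $P^0$ and $P^{-1}[1]$ in (a), and $(H^{-1}K)[1]$ and $H^0K$ in (b). So $\overline K\in\fp(\Ht)$ by Lemma~\ref{lem.small}. In view of Proposition~\ref{prop.ab5}, it remains to show that these objects generate.

Let $M\in\Ht$. We claim that each $s\colon S\to H^0M$ with $S\in\T_{\fp}$ is induced by a map $K\to M$ with $K\in\K$ and $H^0K=S$. In case (a), represent $M$ by a two-term complex and apply Lemma~\ref{lem.lift}. In case (b), the composite $S\to H^0M\to(H^{-1}M)[2]$ factors through $F[2]$ for some $F\in\F_0$, by $(\dag)$ and the equality $\F=\varinjlim\F_0$. Form a triangle $F[1]\to K\to S\to F[2]$ and complete the factorization to a morphism of triangles. This proves the claim.

Let $N\subseteq M$ be the sum of the images of all maps $\overline K\to M$, and let $p\colon M\to M/N$ be the projection. The class $\K$ contains $\cP[1]$ in case (a) and $\F_0[1]$ in case (b). By \eqref{eq.adj} it follows that $H^{-1}(p)=0$, that is, $N$ contains $(H^{-1}M)[1]$. Now write $H^0M=\varinjlim S_i$ with $S_i\in\T_{\fp}$; this is also a direct limit in $\Ht$. By the claim, and since $\overline K\to H^0K$ is an epimorphism in $\Ht$, the image of $N$ in $H^0M$ contains the image of every $S_i$. Hence $N=M$.
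\end{proof}

\begin{proof}[Proof of Theorem B]
If (2) holds, then $\T=\Pres(\cS)=\Gen(\cS)$ for a skeleton $\cS$ of $\T_{\fp}$. Either form of (3) clearly implies (4), and (4)$\Rightarrow$(2) is Proposition~\ref{prop.gen}.

\smallskip\noindent
(1)$\Rightarrow$(2). By Proposition~\ref{prop.ab5}, $\bt$ is of finite type. Write $T\in\T$ as a direct limit in $\Ht$ of objects $M_i\in\fp(\Ht)$. Then $T=\varinjlim H^0M_i$ in $\G$, and $H^0M_i\in\T_{\fp}$ by Lemma~\ref{lem.stalk}.

\smallskip\noindent
(2)$\Rightarrow$(1). Under $(\dag)$, apply Proposition~\ref{prop.lfp}(b). Under $(\bullet)$, the finite coproducts of the given generators are $\F$-small by Lemma~\ref{lem.small}(3), so Proposition~\ref{prop.lfp}(a) applies.
\end{proof}

\section{Local coherence of the heart}\label{s.C}

In this section $\G$ is locally finitely presented, $\bt$ is of finite type and $\F$ generates $\G$. By Theorem~A there is an object $Q$ with $\F=\Cogen(Q)=\Ker\Ext^1(-,Q)$, that is, a cotilting object for $\bt$; we fix any such $Q$. For $F\in\F$, the functor $\Ext^1(F,-)$ vanishes on $\Prod(Q)$, since in an exact sequence $0\to Q^I\to Y\to F\to0$ every projection $Q^I\to Q$ extends to $Y$.

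For a set $\X\subseteq\F_0$, consider the conditions:
\begin{enumerate}[\rm (i)]
\item $\Ext^1(X,\varinjlim Q_i)=0$ whenever $X\in\X$ and $(Q_i)$ is a direct system in $\Prod(Q)$;
\item every epimorphism from an object of $\mathrm{sum}(\X)$ to an object of $\F_0$ has its kernel in $\F_0$.
\end{enumerate}

\begin{thm}\label{thm.coh}
These conditions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\Ht$ is locally coherent;
\item {\rm(i)} and {\rm(ii)} hold for $\X=\{S/tS:S\in\cS\}$, for some (equivalently, every) generating set $\cS\subseteq\fp(\G)$;
\item {\rm(i)} and {\rm(ii)} hold for some set $\X\subseteq\F\cap\fp(\G)$ that generates $\G$;
\item $\bt$ restricts to $\fp(\G)$ and $\F\cap\fp(\G)\subseteq\fp_\infty(\G)$.
\end{enumerate}
If they hold, then $\G$ is locally coherent exactly when $(\F[1],\T)$ restricts to $\fp(\Ht)$.
\end{thm}

The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) below follow the outline of \cite{PSV}, with the treatment of higher extensions condensed into the next lemma. The implication (4)$\Rightarrow$(1) uses the explicit generators of Proposition~\ref{prop.lfp}.

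\begin{lem}\label{lem.inf}
Let $\mathcal A$ be a Grothendieck category generated by a class $\cP\subseteq\fp(\mathcal A)$ that is closed under finite coproducts and under kernels of epimorphisms between its objects. Then $\cP\subseteq\fp_\infty(\mathcal A)$. In particular, $\fp(\mathcal A)=\fp_\infty(\mathcal A)$ if $\mathcal A$ is locally coherent.
\end{lem}

\begin{proof}
Let $n\ge1$ and assume inductively that $\Ext_{\mathcal A}^{n-1}(P,-)$ preserves direct limits for all $P\in\cP$. For an exact sequence $0\to P''\to P'\to P\to0$ in $\cP$, the kernel of $\Ext_{\mathcal A}^n(P,-)\to\Ext_{\mathcal A}^n(P',-)$ is the cokernel of $\Ext_{\mathcal A}^{n-1}(P',-)\to\Ext_{\mathcal A}^{n-1}(P'',-)$, so it preserves direct limits. Every Yoneda class in $\Ext_{\mathcal A}^n(P,Y)$ vanishes after pullback along some epimorphism onto $P$. By $(*)$, it therefore lies in one of these subfunctors. Applied to $Y=\varinjlim Y_i$, this shows that $\varinjlim\Ext_{\mathcal A}^n(P,Y_i)\to\Ext_{\mathcal A}^n(P,\varinjlim Y_i)$ is surjective. Applied to $Y=Y_i$, it shows that this map is injective.
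\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.coh}]
(1)$\Rightarrow$(2), for every $\cS$. By Lemmas~\ref{lem.stalk} and~\ref{lem.inf}, $\F_0[1]\subseteq\fp_\infty(\Ht)$. Since $\Ext^1(X,F)\cong\Ext^1_{\Ht}(X[1],F[1])$ for $X,F\in\F$, condition (i) follows. If $p$ is an epimorphism between objects of $\F_0$, then $(\Ker p)[1]$ is the kernel of $p[1]$ in $\Ht$. It is finitely presented, which gives (ii).

\smallskip\noindent
(2), for some $\cS$, implies (3). The set $\X$ generates $\G$, because $\F\subseteq\Gen(\X)$. It suffices to show that each $X\in\X$ is finitely presented. For $F\in\F$ there is a functorial exact sequence
\[
0\to F\to Q^{\Hom(F,Q)}\to F'\to0.
\]
Here $\Ext^1(F',Q)=0$, so $F'\in\F$. Apply $\Hom(X,-)$ to a direct system of these sequences and to its limit. Using (i), we see that $\Ext^1(X,-)$ preserves direct limits of objects of $\F$.

Now choose a generator $G\in\F$. Each $Y\in\G$ has a functorial presentation $0\to R\to G^{(\Hom(G,Y))}\to Y\to0$ whose first two terms lie in $\F$. The Five Lemma, applied to the long exact sequences for $\Hom(X,-)$, gives $X\in\fp(\G)$.

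\smallskip\noindent
(3)$\Rightarrow$(4). An object of $\F_0$ is finitely generated, since all its subobjects lie in $\F$. So it is a quotient of an object of $\mathrm{sum}(\X)$, and the kernel is finitely generated by (ii). Thus $\F_0=\F\cap\fp(\G)$.

Given an epimorphism $p\colon F'\to F$ in $\F_0$, choose an epimorphism $q\colon X\to F'$ with $X\in\mathrm{sum}(\X)$. Then $\Ker p\cong\Ker(pq)/\Ker q$ is finitely presented by (ii). Lemma~\ref{lem.inf} now gives $\F_0\subseteq\fp_\infty(\G)$. Similarly, given $Y\in\fp(\G)$, choose an epimorphism $q\colon X\to Y$ with $X\in\mathrm{sum}(\X)$. Then $tY\cong\Ker(X\to Y/tY)/\Ker q$ is finitely presented, by (ii) and because $\Ker q$ is finitely generated.

\smallskip\noindent
(4)$\Rightarrow$(1). Since $t$ preserves direct limits and finitely presented objects, $\T=\varinjlim\T_{\fp}$ and $\F_0=\F\cap\fp(\G)$. So Proposition~\ref{prop.lfp}(a) applies with $\cP=\F_0$. Each $K=(P^{-1}\to P^0)$ in $\K$ already lies in $\Ht$, where there is an exact sequence
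\[
0\to K\to P^{-1}[1]\to P^0[1]\to0.
\]
To see that these generators are coherent, it suffices to show that a finitely generated subobject $N$ of $P[1]$, with $P\in\F_0$, is finitely presented. The quotient $P[1]/N$ is finitely presented and lies in $\F[1]$, so it is $P'[1]$ with $P'\in\F_0$. Then $N$ is isomorphic to the complex $P\to P'$, which belongs to $\K$.

\smallskip
Assume now that (1)--(4) hold. Let $\G$ be locally coherent and $M\in\fp(\Ht)$. Then $H^0M\in\fp(\G)=\fp_\infty(\G)$ is $\F$-small, so $H^0M\in\fp(\Ht)$ by Lemma~\ref{lem.small}(4). By \eqref{eq.tors} and local coherence, $(H^{-1}M)[1]\in\fp(\Ht)$.

Conversely, suppose that $(\F[1],\T)$ restricts to $\fp(\Ht)$. A finitely generated subobject of $P\in\F_0$ is the image of a map $f\colon P'\to P$ in $\F_0$. The kernel $M$ of $f[1]$ in $\Ht$ is finitely presented, and $H^{-1}M=\Ker f$. Hence $\Ker f\in\F_0$, and $\Img f$ is finitely presented. So $\F_0$ is a generating class of coherent objects of $\G$.
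\end{proof}

\end{document}
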